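# Entanglement Hamiltonians and entropy for all particle-hole states of 1+1D chiral fermions, and a sharp bound for non-Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klich, Vaman and Wong [1] found the exact entanglement Hamiltonian and entropy of an interval for the lowest nontrivial excitation of a chiral fermion on a circle. We solve this problem for any finite number of particles and holes, at any momenta, on any finite union of intervals, for Dirac and antiperiodic Majorana fermions. The entanglement Hamiltonian, the von Neumann entropy and all Rényi entropies are given by finite sums over the zeros of one explicit polynomial. We then prove that no stationary state, Gaussian or not, with finitely many excited modes has a smaller second or third Rényi entropy on an interval than the Dirac sea. This follows from a sharp inequality that also covers non-stationary states. For charge-conserving Gaussian states we prove the corresponding bound for the von Neumann entropy of any union of intervals.

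## 1 Introduction

Everything that can be measured in a region $V$ is determined by the reduced density matrix $\rho_V$. Its logarithm defines the entanglement Hamiltonian, and its moments define the Rényi entropies:
$$
\rho_V\propto e^{-\mathcal H_V},\qquad S_\alpha(V)=\frac{1}{1-\alpha}\log \mathrm{Tr}\,\rho_V^\alpha .
$$
The von Neumann entropy is $S=S_1$. These entropies diverge in a field theory, so we study the excess $\delta S_\alpha$ over the ground state.

For chiral fermions, $\mathcal H_V$ is known on several intervals in the vacuum [2], with zero modes [3, 4] and at finite temperature [5]. Much less is known about excited states. Integer Rényi entropies of primary states were found in [6], and were continued to $\alpha=1$ for the current state in [7]. For descendants, the replica method treats one state and one integer index at a time [8, 9]. The resolvent method of [1] gives $\mathcal H_V$ and $\delta S$ for one Dirac state and one Majorana state on an interval, and a rank one perturbation was recently used for a mixture of two Dirac seas [10]. To our knowledge, neither $\mathcal H_V$ nor $\delta S$ has been found at finite interval length for general particle-hole states.

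We consider states in which only finitely many modes differ from the Dirac sea. This includes every state of bounded energy. There are three results.

1. For every such Slater determinant and every finite union of intervals, we give the entanglement Hamiltonian, equation (2.8), and the entropies of every order $\alpha>0$, equations (2.12) and (2.13).

2. For every such state of the Dirac fermion, pure or mixed, Gaussian or not, and every interval $V$,
$$
\int_0^{2\pi}\frac{dx}{2\pi}\,e^{-4\,\delta S_n(V+x)}\le 1,\qquad n=2,3. \tag{1.1}
$$
The Dirac sea attains equality. In particular $\delta S_2,\delta S_3\ge0$ in all stationary states. A Majorana version holds for $2\le n\le6$.

3. For charge-conserving Gaussian states and any finite union of intervals, the average of $\delta S(V+x)$ over $x$ is nonnegative.

We do not obtain the von Neumann entropy of non-Gaussian states, or a bound on it.

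Section 2 derives the exact formulas and section 3 the inequalities. Appendix A computes the projected resolvent, and Appendix B justifies the continuum limit. Appendix C evaluates the entropy integrals. Appendix D proves the replica identity in the form needed for non-Gaussian states.

## 2 Entanglement Hamiltonians and entanglement entropy for arbitrary particle-hole states

On a circle of unit radius, write
$$\Psi(x)=(2\pi)^{-1/2}\sum_{k\in\mathbb Z}a_ke^{i(k+\gamma)x}.$$
The boundary twist $\gamma\in[0,1)$ only multiplies kernels by $e^{i\gamma(x-y)}$, and we suppress this factor. The Dirac sea $|\Omega\rangle$ has the modes $k<0$ filled, and $Q$ is the charge relative to it.

Split the modes into a *core* $k<-M$, a *window* $-M\le k<M$ and a *top* $k\ge M$, where $M$ is arbitrary. In all our states the core is filled and the top is empty. Density matrices commute with fermion parity. For a matrix $A$ on the window we write
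$$\hat A=1_{\rm core}\oplus A\oplus0_{\rm top},\qquad A(x,y)=\sum_{k,l}A_{kl}e^{ikx-ily}.$$

The region $V=\bigcup_j(a_j,b_j)$ is a finite union of intervals with disjoint closures. It has total length $L\in(0,2\pi)$, characteristic function $\Theta_V$ and projector $P_V$. Its geometry enters through
$$
y_m=\int_Ve^{imx}dx=\sum_j\frac{e^{imb_j}-e^{ima_j}}{im},\qquad
Z(x)=\sum_j\log\left|\frac{\sin\frac{x-a_j}2}{\sin\frac{x-b_j}2}\right| . \tag{2.1}
$$
Define the nilpotent window matrix $Y$ and its exponential by
$$
Y_{kl}=\begin{cases}y_{l-k},&l>k,\\0,&l\le k,\end{cases}\qquad E(h)=e^{hL/2}e^{hY}. \tag{2.2}
$$
Then $(e^{hY})_{kl}=f_{l-k}(h)$, where $f_m=0$ for $m<0$ and
$$
\sum_{m\ge0}f_m(h)z^m=\exp\Big(h\sum_{m\ge1}y_mz^m\Big)=\prod_j\left(\frac{1-ze^{ib_j}}{1-ze^{ia_j}}\right)^{ih}. \tag{2.3}
$$
Each $f_m$ is a polynomial in $h$ of degree at most $m$.

### 2.1 Perturbations of any rank: entanglement Hamiltonians of chiral Dirac fermions

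A charge-conserving Gaussian state is specified by the window matrix $C_{kl}=\langle a_l^\dagger a_k\rangle$, with $0\le C\le1$. Let $C_q$ be the projector on the window modes $k<q$, so that $C_0$ describes the Dirac sea. The entanglement Hamiltonian is $\mathcal H_V=\iint\Psi^\dagger H_V\Psi$, where [11]
$$
H_V=\log(C_V^{-1}-1),\qquad C_V=P_V\hat CP_V\quad\text{on }L^2(V). \tag{2.4}
$$

In [1] the resolvent of $C_V$ is obtained by resumming a perturbation of rank one or two. Appendix A obtains it for every rank at once. The result is simplest when written as a Fermi function: for real $h$,
$$
\frac1{1+e^{H_V-2\pi h}}=P_V\,e^{ihZ}\,\hat\Pi(h)\,e^{-ihZ}P_V,\qquad
\Pi(h)=EC\,(1-C+E^\dagger EC)^{-1}E^\dagger . \tag{2.5}
$$

Suppose $C$ is a projector. Then $\Pi$ fixes $Eu$ for $u\in\operatorname{ran}C$ and annihilates $(E^\dagger)^{-1}u$ for $u\in\ker C$. Hence $\Pi(h)$ is the orthogonal projector on $e^{hY}\operatorname{ran}C$. Since $Y$ lowers momentum, the Dirac sea has $\Pi(h)=C_0$.

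For real $\epsilon$, the symmetric integral over $h$ of $(1+e^{\epsilon-2\pi h})^{-1}-\frac12$ is $-\epsilon/2\pi$. So for any $C$, the change from the known vacuum Hamiltonian [2, 3] is
$$
\langle x|\delta H_V|y\rangle=-\int_{-\infty}^\infty dh\;e^{ih\zeta}\,[\Pi(h)-C_0](x,y),\qquad\zeta\equiv Z(x)-Z(y). \tag{2.6}
$$
This holds between smooth test functions compactly supported in $V$ (Appendix A).

Now take a Slater determinant of charge $q$. Let the orthonormal columns of the $2M\times(M+q)$ matrix $W$ be its window orbitals. Then
$$
\Pi(h)=e^{hY}W\big(W^\dagger e^{hY^\dagger}e^{hY}W\big)^{-1}W^\dagger e^{hY^\dagger},\qquad
F(h)\equiv\det\big(W^\dagger e^{hY^\dagger}e^{hY}W\big). \tag{2.7}
$$
The polynomial $F$ is positive on the real axis, and $F(0)=1$. The matrix $\Pi(h)$ is rational, with poles only at zeros of $F$. It is a projector for real $h$, so it is bounded there. Therefore $\Pi(h)=\Pi_\infty+O(1/h)$, where $\Pi_\infty$ is a projector of rank $M+q$. Separating the constant and closing the contour in (2.6) gives the entanglement Hamiltonian:
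$$
\boxed{\;\langle x|\delta H_V|y\rangle=-2\pi\,\delta(\zeta)\,[\Pi_\infty-C_0](x,y)\;\mp\;2\pi i\!\!\sum_{\substack{F(h_*)=0\\ \pm\operatorname{Im}h_*>0}}\!\!\operatorname*{Res}_{h=h_*}\,e^{ih\zeta}\,\Pi(h)(x,y)\;} \tag{2.8}
$$
Here $\pm$ is the sign of $\zeta$. The second term is a bounded kernel that decays exponentially in $|\zeta|$.

The first term can usually be found without calculation. We have $e^{sY}\operatorname{ran}\Pi(h)=\operatorname{ran}\Pi(h+s)$, so the range of $\Pi_\infty$ is invariant under $Y$. If $y_1\ne0$, then $Y$ is a single Jordan block and has exactly one invariant subspace of each dimension. Thus
$$
\Pi_\infty=C_q\qquad\text{if }y_1\neq0 .
$$
In that case the singular part of $\delta H_V$ depends only on the charge, and it vanishes for all neutral states. A single interval always has $y_1\ne0$, and its singular part is $-2\pi q\,\delta(x-y)/Z'(x)$.

### 2.2 Perturbations of any rank: entropies of chiral Dirac fermions

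To define $\delta S_\alpha$, we place the same window state on a ring of $N$ sites, with momenta $-N/2\le k<N/2$. We subtract the entropy of the Dirac sea and let $N\to\infty$. The existence of this limit is part of the derivation.

Let $N_V$ be the number of particles in $V$, and introduce the current modes
$$
J_m=\sum_ka_k^\dagger a_{k+m},\qquad[J_m,J_{m'}^\dagger]=m\delta_{mm'}\quad(m,m'\ge1),\qquad J=\sum_{m\ge1}y_mJ_m .
$$
Appendix B shows that, between window states and for $|\operatorname{Im}h|<\frac12$,
$$
\lim_{N\to\infty}\frac{e^{2\pi hN_V}}{\langle\Omega|e^{2\pi hN_V}|\Omega\rangle}=\mathcal D(h)\equiv e^{hLQ}e^{hJ^\dagger}e^{hJ}. \tag{2.9}
$$
This is the normal-ordered operator familiar from bosonization, whose expectation values in excited states were studied in [12]. We write $D(h)=\mathrm{Tr}\,\rho\,\mathcal D(h)$.

Entropies of Gaussian states are determined by counting statistics [13]. Let
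$$s_\alpha(\nu)=\frac{\log[\nu^\alpha+(1-\nu)^\alpha]}{1-\alpha}$$
be the entropy of one mode. For $0<\alpha\le1$, Appendix C gives
$$
s_\alpha(\nu)=\int_0^\infty dh\,\kappa_\alpha(h)\log\big[1+4\nu(1-\nu)\sinh^2\pi h\big], \tag{2.10}
$$
$$
\delta S_\alpha=\int_0^\infty dh\,\kappa_\alpha(h)\log\big[D(h)D(-h)\big], \tag{2.11}
$$
with the positive weights
$$
\kappa_\alpha(h)=\frac{\alpha\sin\pi\alpha}{(1-\alpha)(\cosh2\pi\alpha h+\cos\pi\alpha)},\qquad\kappa_1(h)=\frac{\pi}{2\sinh^2\pi h}.
$$

The operator $e^{hJ}$ acts as $e^{hY}$ on each window orbital. A Slater determinant therefore has $D(h)=e^{qLh}F(h)$. Write the zeros of $F$ in the upper half plane, with multiplicity, as $h=iw_j$. Appendix C shows that $\operatorname{Re}w_j\ge\frac12$ and that, for every $\alpha>0$, $\alpha\neq1$,
$$
\boxed{\;\delta S_\alpha=\frac2{1-\alpha}\sum_j\log\left|\frac{\Gamma\big(\alpha w_j+\frac{1+\alpha}2\big)}{(\alpha w_j)^\alpha\,\Gamma\big(\alpha w_j+\frac{1-\alpha}2\big)}\right|\;} \tag{2.12}
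$$
With $\psi=\Gamma'/\Gamma$, the von Neumann entropy is
$$
\boxed{\;\delta S=2\operatorname{Re}\sum_j\Big[\log w_j-\psi(w_j)-\frac1{2w_j}\Big]\;} \tag{2.13}
$$
No continuation from integer $\alpha$ is involved.

It remains to write $F$ for the particle-hole eigenstates. Such a state is labelled by its charge $q$ and a partition $\lambda$. Its occupied momenta are $\lambda_i-i+q$, $i\ge1$, and its energy above the sea of charge $q$ is $|\lambda|=\sum_i\lambda_i$. The Cauchy–Binet formula applied to (2.7) gives, for real $h$,
$$
F_\lambda(h)=\sum_{\mu\subseteq\lambda}\Big|\det\big(f_{\lambda_i-\mu_j-i+j}(h)\big)_{i,j}\Big|^2 . \tag{2.14}
$$
Here $i,j$ run over the rows of $\lambda$. The determinants are skew Schur functions, and sums of this form are known as limits of Toeplitz minors [14]. The degree of $F_\lambda$ is at most $2|\lambda|$, so (2.12) and (2.13) have at most $|\lambda|$ terms.

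The term $\mu=\lambda$ equals one. Hence $F_\lambda\ge1$, and (2.11) gives $\delta S\ge0$. Equality holds exactly when all other minors vanish, that is, when $Y$ preserves the occupied subspace. This means $y_{l-k}=0$ whenever an empty mode $k$ lies below an occupied mode $l$. If $y_1\ne0$, it happens only for $\lambda=\varnothing$.

As an example, add one particle of momentum $k\ge0$ to the sea, so that $q=1$ and $\lambda=(k)$. For real $h$,
$$
F_{(k)}=\sum_{m=0}^k|f_m|^2,\qquad[\Pi-C_0](x,y)=\frac{v(x)\overline{v(y)}}{F_{(k)}},\qquad v(x)=\sum_{m=0}^kf_m\,e^{i(k-m)x}.
$$
On a single interval,
$$
F_{(1)}=1+4h^2\sin^2\tfrac L2,\qquad F_{(2)}=F_{(1)}+4h^2\sin^2\tfrac L2\,\big(\cos\tfrac L2+h\sin\tfrac L2\big)^2 .
$$
For $k=1$ there is one zero, $w_1=1/(2\sin\frac L2)$, and (2.8) and (2.13) reduce to the Dirac results of [1]. For $k=2$ on a half circle, $F_{(2)}=(1+2h^2)^2$ and
$$
\delta S=-2\log2-2\sqrt2-4\,\psi(1/\sqrt2).
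$$

For any $V$, Parseval's identity and (A.1) show that $F_{(k)}(h)$ increases with $k$ to $e^{-hL}(1-r+re^{2\pi h})$, where $r=L/2\pi$. By (2.10) and (2.11), $\delta S$ increases to $-r\log r-(1-r)\log(1-r)$. The quasiparticle value of [15] is therefore also an upper bound at every finite momentum.

### 2.3 Self-conjugate partitions: chiral Majorana fermions

Take two copies $\psi_1,\psi_2$ of a Majorana fermion in the same Gaussian state. The product state is invariant under rotations of $(\psi_1,\psi_2)$. It is therefore a charge-conserving Gaussian state of $\Psi=(\psi_1+i\psi_2)/\sqrt2$ with the same two-point function. So the Majorana entanglement Hamiltonian is $\frac12\iint\psi_1H_V\psi_1$, and the entropies are half the Dirac ones. On the lattice we choose the parity of $N$ so that the momenta $k+\gamma$ are symmetric about zero.

For antiperiodic boundary conditions, exciting the Majorana modes $r_1,\dots,r_d\in\{\frac12,\frac32,\dots\}$ gives Dirac particles at $k=r_i-\frac12$ and holes at $k=-r_i-\frac12$. Thus $q=0$, and $\lambda$ is the self-conjugate partition whose diagonal hooks have lengths $2r_i$. Equations (2.8) and (2.12)–(2.14) then solve all these states. For periodic boundary conditions the zero mode has occupation $\frac12$, and the integral forms (2.6) and (2.11) apply.

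The stress tensor state provides a check. It has $r_1=\frac32$, $r_2=\frac12$ and $\lambda=(2,2)$. On a half circle,
$$
F_{(2,2)}(h)=\tfrac19\big(9+40h^2+120h^4+96h^6+16h^8\big).
$$
Half of (2.12) then gives $e^{-\delta S_2}=F_{(2,2)}(i/4)=3161/4096$. The replica result [8, 9] for this state and region at central charge $c$ is
$$
e^{-\delta S_2}=\frac{c^2+36c+4}{1024}+\frac3{8c}, \tag{2.15}
$$
which takes the same value at $c=\frac12$.

## 3 The Dirac sea as a minimum of the entanglement entropy

An excitation can lower the entropy of a given region. For example, take the Slater determinant proportional to $(1+\varepsilon J_1^\dagger)|\Omega\rangle$, with small $\varepsilon>0$, and an interval centered at the origin. Then $F=[(1+\varepsilon y_1h)^2+\varepsilon^2]/(1+\varepsilon^2)$, and (2.13) gives
$$\delta S=-\varepsilon^2y_1^2/6+O(\varepsilon^4).$$

We therefore average over the position of the region. Replacing $V$ by $V+x$ replaces $J$ by
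$$
J(z)=\sum_{m\ge1}y_mz^mJ_m,\qquad z=e^{ix}.
$$
For a chiral field, time evolution makes the same substitution. In a stationary state nothing depends on $x$, and the averages below can be dropped.

### 3.1 Gaussian states: the von Neumann entropy

For real $h$, equation (2.9) expresses $D$ as a squared Hilbert–Schmidt norm:
$$
D(h)=\big\|e^{hJ(z)}e^{hLQ/2}\rho^{1/2}\big\|_2^2 .
$$
This is a finite sum of squared moduli of polynomials in $z$, so its logarithm is subharmonic. The average of $\log D(h)$ over $|z|=1$ is thus at least its value at $z=0$, which is $\log\langle e^{hLQ}\rangle$. By the Cauchy–Schwarz inequality, $\langle e^{hLQ}\rangle\langle e^{-hLQ}\rangle\ge1$. Since $\kappa_\alpha>0$, equation (2.11) yields
$$
\int_0^{2\pi}\frac{dx}{2\pi}\,\delta S_\alpha(V+x)\ge0,\qquad0<\alpha\le1 . \tag{3.1}
$$
This holds for every charge-conserving Gaussian state, pure or mixed, and every finite union of intervals.

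### 3.2 Arbitrary states: Rényi entropies of chiral Dirac fermions

Now let $\rho$ be any window state and let $V=(a,b)$. By Appendix D, $\mathrm{Tr}\,\rho_V^n$ is the expectation in $\rho^{\otimes n}$ of an operator that rotates the replicas inside $V$ by a real matrix $U=e^{2\pi iT}$. The Hermitian matrix $T$ has eigenvalues
$$
\theta_p=\frac pn,\quad p=-\frac{n-1}2,\dots,\frac{n-1}2,\qquad\vartheta^2\equiv\sum_p\theta_p^2=\frac{n^2-1}{12n}.
$$

As in [16], we pass to fermion flavors that diagonalize $T$. This change of basis preserves the filled core, the empty top and the Dirac sea. The replica operator becomes $\prod_pe^{2\pi i\theta_pN_V^{(p)}}$. Since $|\theta_p|<\frac12$, we can apply (2.9) to each flavor:
$$
R_n(x)\equiv e^{(1-n)\delta S_n(V+x)}=\mathrm{Tr}\Big[\rho^{\otimes n}\prod_p\mathcal D^{(p)}(i\theta_p)\Big]. \tag{3.2}
$$
The state need not factorize in the new flavors. We set $\delta S_n=+\infty$ if $R_n=0$.

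Only one combination of the currents appears in (3.2). Define
$$
A_m=\frac1\vartheta\sum_p\theta_pJ_m^{(p)},\qquad c_m=i\vartheta my_m=\vartheta\,(e^{imb}-e^{ima}),\qquad G=e^{iL\sum_p\theta_pQ^{(p)}}.
$$
Then $[A_m,A_{m'}^\dagger]=m\delta_{mm'}$, and the unitary $G$ commutes with these oscillators. The operator in (3.2) is $G\,O(z)$, where
$$
O(z)=\exp\Big(-\sum_{m\ge1}\frac{\bar c_m}mz^{-m}A_m^\dagger\Big)\exp\Big(\sum_{m\ge1}\frac{c_m}mz^mA_m\Big).
$$

We bound $O(z)$ by realizing it as a matrix element of a free fermion field. Ordinary vertex operators of charge at most one are known to be bounded by such a completion [17]. Here we make the completion separately for each mode, so that it applies to the twists at both endpoints together.

Suppose that $\vartheta^2\le\frac14$. Then $|c_m|\le2\vartheta\le1$ for all $m$. Add independent oscillators $A'_m$ with the same commutation relations and with vacuum $|0\rangle$, and set
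$$
B_m=c_mA_m+\sqrt{1-|c_m|^2}\,A'_m,\qquad[B_m,B_{m'}^\dagger]=m\delta_{mm'}.
$$
Define the modes $\eta_k$ by
$$
\exp\Big(-\sum_{m\ge1}\frac{z^{-m}}mB_m^\dagger\Big)\exp\Big(\sum_{m\ge1}\frac{z^m}mB_m\Big)=\sum_{k\in\mathbb Z}z^k\eta_k .
$$
Since $A'_m|0\rangle=0$, all window vectors $\phi,\chi$ of the replicated system satisfy
$$
\langle\phi|O(z)|\chi\rangle=\sum_kz^k\,\langle\phi\otimes0|\eta_k|\chi\otimes0\rangle . \tag{3.3}
$$

The $B_m$ lower an energy that is bounded below. The enlarged Hilbert space is therefore the Fock space of the $B_m$ tensored with a space on which they act trivially.

We now use the boson-fermion correspondence [18]. It identifies the $B$ Fock space with each charge sector of an auxiliary chiral fermion. Under this identification, $\eta_k$ is the annihilation operator of the mode $k-1$, acting from charge $0$ to charge $-1$. The canonical anticommutation relations then give
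$$
\Big\|\sum_kg_k\eta_k\Big\|^2\le\sum_k|g_k|^2
$$
for every finite sequence $g_k$. Choose $g_k$ to be the complex conjugates of the coefficients in (3.3). For unit vectors $\phi,\chi$, the squared moduli of these coefficients then sum to at most one. Parseval's identity gives
$$\int\frac{dx}{2\pi}\,|\langle\phi|O(e^{ix})|\chi\rangle|^2\le1 .$$
Taking $\phi=G^\dagger\chi$ and using convexity, we obtain
$$
\int_0^{2\pi}\frac{dx}{2\pi}\,\Big|\mathrm{Tr}\Big[\omega\prod_p\mathcal D^{(p)}(i\theta_p)\Big]\Big|^2\le1\qquad\text{if }\sum_p\theta_p^2\le\tfrac14 . \tag{3.4}
$$
The argument applies to any real $\theta_p$ and any window state $\omega$ of any number of flavors.

For $n=3$ we have $\vartheta^2=\frac29$, so the average of $R_3^2$ is at most one. For $n=2$ we have $\vartheta^2=\frac18$. Then $R_2^2$ has the form (3.2) with four flavors and $\sum\theta_p^2=\frac14$, so the average of $R_2^4$ is at most one. In both cases,
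$$
\boxed{\;\int_0^{2\pi}\frac{dx}{2\pi}\,e^{-4\,\delta S_n(V+x)}\le1,\qquad n=2,3\;} \tag{3.5}
$$
This is (1.1). By Jensen's inequality the averages of $\delta S_2$ and $\delta S_3$ are nonnegative. In a stationary state, such as an arbitrary superposition of degenerate particle-hole states, they are nonnegative for every interval.

**The case of equality.** Let $\chi$ be an eigenstate of energy and charge, with $\delta S_n=0$ on one interval for $n=2$ or $3$. We show that $\chi$ is a Dirac sea of some charge.

Put $\Phi=\chi^{\otimes n}\otimes0$. The constant term of (3.3) gives $\langle\Phi|G\eta_0|\Phi\rangle=1$. Since $\|\eta_0\|\le1$, it follows that $G\eta_0\Phi=\Phi$. As $G$ commutes with $\eta_0$, we have $\|\eta_0^s\Phi\|=1$ for all $s\ge1$.

In the auxiliary fermion, $\eta_0$ removes the particle at $k=-1$ and then shifts all momenta up by one. So $\eta_0^s$ annihilates every Fock state with a hole among $-1,\dots,-s$. Every neutral Fock state other than the sea has a hole at some negative momentum. Hence $\Phi$ is a vacuum for the $B_m$. Since $c_1\ne0$, this implies $A_1\chi^{\otimes n}=0$.

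In the original replica basis,
$$\vartheta A_1=\sum_{i,j}T_{ij}\sum_ka_k^{(i)\dagger}a^{(j)}_{k+1},$$
and some off-diagonal $T_{ij}$ is nonzero. That term alone moves one unit of charge from replica $j$ to replica $i$, so it must annihilate $\chi^{\otimes n}$ by itself. By stationarity $\langle a_k^\dagger a_l\rangle=n_k\delta_{kl}$, and the vanishing of the norm reads
$$
\sum_k(1-n_k)\,n_{k+1}=0 .
$$
Thus every mode below the highest one with $n_k>0$ is filled. The charge is an integer, so that mode is filled too, and $\chi$ is a Dirac sea.

**Higher indices for Gaussian states.** For a charge-conserving Gaussian state, $R_n=\prod_pD(i\theta_p)$, because
$$\nu^n+(1-\nu)^n=\prod_p\big(1-\nu+\nu e^{2\pi i\theta_p}\big).$$
Apply (3.4) to each factor separately. By Jensen's inequality, the average of $\log|D(i\theta_p)|$ is at most zero. So on a single interval, (3.1) also holds for all integers $\alpha\ge2$.

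### 3.3 Arbitrary states: Rényi entropies of chiral Majorana fermions

Take antiperiodic boundary conditions, with $\psi_1$ in an arbitrary window state and $\psi_2$ in the vacuum. By additivity, the Dirac excess entropy equals that of $\psi_1$.

Since $U$ is real orthogonal and $|\theta_p|<\frac12$, the matrix $T$ is antisymmetric. The terms of $\sum T_{ij}\Psi_i^\dagger\Psi_j$ that mix $\psi_1$ and $\psi_2$ therefore cancel. This gives $A_m=(A_m^{\rm I}+A_m^{\rm II})/\sqrt2$, with commuting normalized oscillators built from $\psi_1$ and $\psi_2$. The $A_m^{\rm II}$ annihilate the state and drop out of (3.2).

The argument of section 3.2 now applies with $c_m/\sqrt2$ in place of $c_m$. It requires $\vartheta^2\le\frac12$, which holds up to $n=6$. Hence
$$
\int_0^{2\pi}\frac{dx}{2\pi}\,e^{-2(n-1)\delta S_n(V+x)}\le1,\qquad n=2,\dots,6 . \tag{3.6}
$$

Bounds such as (3.5) and (3.6) do not follow from conformal symmetry alone. At large $c$, equation (2.15) gives a stationary state with $\delta S_2<0$.

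## Appendix

## A The projected resolvent for a perturbation of any rank

Summing the Fourier series gives
$$
\mathcal Y(x)\equiv\sum_{m\ge1}y_me^{-imx}=\pi\Theta_V(x)-\frac L2-iZ(x). \tag{A.1}
$$
As a function of $e^{-ix}$, $\mathcal Y$ is analytic in the unit disc and has bounded real part. For real $h$, let $\mathcal E$ be multiplication by
$$e^{hL/2+h\mathcal Y}=e^{\pi h\Theta_V-ihZ}.$$
Both $\mathcal E$ and $\mathcal E^{-1}$ are bounded and never raise momentum. The window block of $\mathcal E$ is $E$, and
$$
\mathcal E^\dagger\mathcal E=X\equiv1+tP_V,\qquad t=e^{2\pi h}-1 . \tag{A.2}
$$
This is the scalar Riemann–Hilbert factorization used in [1, 3].

The left side of (2.5) is
$$e^{2\pi h}C_V(1+tC_V)^{-1}=e^{2\pi h}P_V\hat C(1+tP_V\hat C)^{-1}P_V .$$
Since $P_Ve^{ihZ}\mathcal E=e^{\pi h}P_V$, this equals $P_Ve^{ihZ}Ke^{-ihZ}P_V$, where
$$
K=\mathcal E\hat C\,(1-\hat C+\mathcal E^\dagger\mathcal E\hat C)^{-1}\mathcal E^\dagger .
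$$
By construction, every vector $u$ satisfies
$$
K\big[(\mathcal E^\dagger)^{-1}(1-\hat C)u+\mathcal E\hat Cu\big]=\mathcal E\hat Cu . \tag{A.3}
$$
We apply this to the three groups of modes.

- For $u$ in the core, (A.3) reads $K\mathcal Eu=\mathcal Eu$. Since $\mathcal E$ maps the core onto itself, $K=1$ there.
- For $u$ in the top, it reads $K(\mathcal E^\dagger)^{-1}u=0$. Since $(\mathcal E^\dagger)^{-1}$ maps the top onto itself, $K=0$ there.
- For $u$ in the window, $\mathcal E\hat Cu$ is $ECu$ plus a core vector, and $(\mathcal E^\dagger)^{-1}(1-\hat C)u$ is $(E^\dagger)^{-1}(1-C)u$ plus a top vector. The extra vectors drop out by the first two cases, leaving $K(E^\dagger)^{-1}(1-C+E^\dagger EC)u=ECu$.

The matrix $1-C+E^\dagger EC$ is invertible, since it has the same determinant as the positive definite matrix $1-C+C^{1/2}E^\dagger EC^{1/2}$. Hence $K=\hat\Pi(h)$, which proves (2.5).

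For invertible $C$ we can write $\Pi=[1+(E^\dagger)^{-1}(C^{-1}-1)E^{-1}]^{-1}$. By continuity, $0\le\Pi\le1$ for all $C$.

To justify (2.6), note that on $V$
$$
Z'(x)=\int_{V^c}\frac{dy}{4\sin^2\frac{x-y}2}>0 .
$$
Let $\phi$ be smooth and compactly supported in $V$. Integration by parts shows that the weight of $e^{-ihZ}\phi$ on the modes $k<M$ decays faster than any power as $h\to-\infty$. Its weight on $k\ge-M$ does the same as $h\to+\infty$. So the expectation of (2.5) in $\phi$ tends rapidly to $0$ and $\|\phi\|^2$ in these two limits.

It follows that $C_V$ has no eigenvalue $0$ or $1$, and that $\phi$ has a finite expectation of $|H_V|$. The truncated symmetric integrals leading to (2.6) are bounded by $|\epsilon|/2\pi$, so dominated convergence applies.

## B How to take the continuum limit

### B.1 The counting operator

Regard the lattice one-particle space as a subspace of $\ell^2(\mathbb Z)$ in momentum space. Let $P_N$ be the projector on the sites in $V$, extended by zero. Its matrix elements are Riemann sums for those of $P_V$. Weak convergence of projectors to a projector is strong convergence, so $X_N=1+tP_N$ converges strongly to $X$.

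The operator $e^{2\pi hN_V}$ acts as $X_N$ on each orbital. Its matrix elements between window Fock states are minors of $X_N$ that contain all core rows and columns. Label the core and window blocks by $c$ and $w$. Each such minor is $\det(X_N)_{cc}$ times the corresponding minor of the Schur complement
$$
\Sigma_N=(X_N)_{ww}-(X_N)_{wc}(X_N)_{cc}^{-1}(X_N)_{cw}.
$$
The factor $\det(X_N)_{cc}$ cancels in (2.9).

The operator $(X_N)_{cc}$ is normal, and its spectrum lies on the segment from $1$ to $e^{2\pi h}$. For $|\operatorname{Im}h|<\frac12$ this segment avoids zero. The inverses are then uniformly bounded and converge strongly. So $\Sigma_N$ converges to the Schur complement $\Sigma(h)$ of $X$, which is analytic in this strip.

For real $h$, the restriction of $\mathcal E$ to the core and window is block triangular. By (A.2), on these modes,
$$
\mathcal E=\begin{pmatrix}\mathcal A&\mathcal B\\0&E\end{pmatrix},\qquad
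X=\begin{pmatrix}\mathcal A^\dagger\mathcal A&\mathcal A^\dagger\mathcal B\\\mathcal B^\dagger\mathcal A&\mathcal B^\dagger\mathcal B+E^\dagger E\end{pmatrix},
$$
with $\mathcal A$ invertible. Hence $\Sigma=E^\dagger E=e^{hL}e^{hY^\dagger}e^{hY}$. By analyticity, the last expression holds throughout the strip.

On window states, $J$ is the second quantization of $Y$, because transitions into the core are blocked. Also $J|\Omega\rangle=0$, so the minor of $\Sigma$ belonging to the Dirac sea is $e^{hLM}$. Dividing by it gives (2.9).

### B.2 Entropies of Gaussian states

Let $\nu_i$ and $\nu_i^0$ be the eigenvalues of the lattice correlation matrix in $V$, for the state and for the sea. Define the spectral shift function
$$
\xi_N(\nu)=\#\{\nu_i>\nu\}-\#\{\nu_i^0>\nu\}.
$$
The two matrices differ by rank at most $2M$, so interlacing gives $|\xi_N|\le2M$. For absolutely continuous $g$,
$$
\sum_i\big[g(\nu_i)-g(\nu_i^0)\big]=\int_0^1g'(\nu)\,\xi_N(\nu)\,d\nu .
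$$

In a Gaussian state $\langle e^{2\pi hN_V}\rangle=\prod_i(1+t\nu_i)$. So for $g=\log(1+t\nu)$ and real $h$, the left side converges to $\log D(h)$. The functions $t/(1+t\nu)$, $t>-1$, span a dense subspace of $L^1(0,1)$, since their closed span contains all polynomials. The bounded sequence $\xi_N$ therefore has a weak-$*$ limit $\xi$, with $|\xi|\le2M$. As $s_\alpha'\in L^1(0,1)$ for every $\alpha>0$, the limit defining $\delta S_\alpha$ exists, and
$$
\log D(h)=\int_0^1\frac{t\,\xi(\nu)}{1+t\nu}\,d\nu,\qquad\delta S_\alpha=\int_0^1s_\alpha'(\nu)\,\xi(\nu)\,d\nu . \tag{B.1}
$$

## C How to evaluate the entropy integrals

### C.1 The positive weight

Put $\nu=1/(1+e^\epsilon)$ and $\ell(\epsilon)=\log(1+e^{-\epsilon})$. Then
$$
s_\alpha(\nu)=\frac{\ell(\alpha\epsilon)-\alpha\ell(\epsilon)}{1-\alpha},\qquad\log(1+t\nu)=\ell(\epsilon-2\pi h)-\ell(\epsilon).
$$
For $0<\alpha<1$ we use the standard Fourier transforms
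$$
\int_{-\infty}^\infty e^{ik\epsilon}\ell''(\epsilon)\,d\epsilon=\frac{\pi k}{\sinh\pi k},\qquad(1-\alpha)\int_{-\infty}^\infty e^{2\pi ikh}\kappa_\alpha(h)\,dh=\frac{\sinh\pi k}{\sinh(\pi k/\alpha)} .
$$
They show that $(1-\alpha)\int\kappa_\alpha(h)\,\ell(\epsilon-2\pi h)\,dh$ and $\ell(\alpha\epsilon)$ have the same second derivative. Both vanish as $\epsilon\to+\infty$, so they are equal. Also $(1-\alpha)\int\kappa_\alpha=\alpha$. Hence
$$s_\alpha(\nu)=\int_{-\infty}^\infty\kappa_\alpha(h)\log(1+t\nu)\,dh .$$
Pairing $h$ with $-h$ gives (2.10), and the case $\alpha=1$ follows by dominated convergence.

Inserting (2.10) into (B.1) gives (2.11). The $\nu$ derivative of the logarithm in (2.10) has the sign of $1-2\nu$ for every $h$. The double integral therefore converges absolutely, with the bound $4M\log2$ for every $V$. This justifies the exchange of integrals here and in (3.1).

### C.2 The sum over zeros

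Let $D=e^{qLh}F$. The first integral in (B.1) is analytic for $|\operatorname{Im}h|<\frac12$, so $F$ has no zeros in that strip. Its zeros are $u_j\pm iv_j$ with $v_j\ge\frac12$, and $w_j=v_j-iu_j$.

Put $\nu=1/(1+e^{2\pi u})$. Stieltjes inversion of (B.1) gives $\pi\xi=\operatorname{Im}\log D(u+\frac i2-i0)$. Therefore
$$
\frac{d\xi}{du}=\frac1\pi\sum_j\left[\frac{v_j-\frac12}{(u-u_j)^2+(v_j-\frac12)^2}-\frac{v_j+\frac12}{(u-u_j)^2+(v_j+\frac12)^2}\right],
$$
where a Lorentzian of zero width is read as a delta function. Integrating (B.1) by parts gives $\delta S_\alpha=\int s_\alpha\,\frac{d\xi}{du}\,du$, with
$$
s_\alpha=\frac{\log(1+e^{-2\pi\alpha|u|})-\alpha\log(1+e^{-2\pi|u|})}{1-\alpha}.
$$
The Lorentzians are Poisson kernels. So
$$
\delta S_\alpha=\sum_j\big[\sigma_\alpha(w_j-\tfrac12)-\sigma_\alpha(w_j+\tfrac12)\big], \tag{C.1}
$$
where $\sigma_\alpha(w)$ is the bounded harmonic function on $\operatorname{Re}w>0$ that equals $s_\alpha$ at $w=\pm iu$.

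To find it, consider
$$
\beta(w)=\log\Gamma(w+\tfrac12)-w\log w+w-\tfrac12\log2\pi .
$$
This function is analytic in the right half plane and continuous up to its boundary. It is bounded by Stirling's formula. From $|\Gamma(\frac12+iu)|^2=\pi/\cosh\pi u$ we get
$$\operatorname{Re}\beta(iu)=-\tfrac12\log(1+e^{-2\pi|u|}).$$
Hence
$$
\begin{aligned}
\sigma_\alpha(w)&=-\frac2{1-\alpha}\operatorname{Re}\big[\beta(\alpha w)-\alpha\beta(w)\big]\\
&=-\frac2{1-\alpha}\operatorname{Re}\Big[\log\Gamma(\alpha w+\tfrac12)-\alpha\log\Gamma(w+\tfrac12)-\alpha w\log\alpha\Big]+\text{const}.
\end{aligned}
$$
Substituting in (C.1) and using $\Gamma(w+1)=w\Gamma(w)$ gives (2.12).

Since $s'_\alpha\to s_1'$ in $L^1$, we may take the limit $\alpha\to1$. With $\psi(w+1)=\psi(w)+1/w$, this gives (2.13).

## D The replica identity for non-Gaussian states

Let $V$ contain $v$ lattice sites. Let $U$ be the $n\times n$ matrix whose only nonzero entries are $U_{i,i+1}=-1$ for $i<n$ and $U_{n1}=1$. Its eigenvalues are the $n$th roots of $(-1)^{n-1}$, which are the numbers $e^{2\pi i\theta_p}$. One checks directly that
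$$
\det(1+U)=2,\qquad[(1+U)^{-1}]_{ij}=\begin{cases}\tfrac12,&i\le j,\\-\tfrac12,&i>j.\end{cases}
$$

Let $\mathcal U$ act as $U$ on the replica index of each particle in $V$. On the Fock space of the $n$ copies of $V$, its trace is $\det(1+U)^v=2^v$. The functional $\tau(\cdot)=2^{-v}\,\mathrm{Tr}[\,\mathcal U\,\cdot\,]$ is Gaussian and obeys Wick's theorem. Its only nonzero contractions join operators on the same site:
$$
\tau(\Psi_i\Psi_j^\dagger)=[(1+U)^{-1}]_{ij},\qquad\tau(\Psi_i^\dagger\Psi_j)=\delta_{ij}-[(1+U)^{-1}]_{ji}.
$$
For $i\le j$ both equal $\frac12$. These are the contractions of the normalized trace on a single copy.

In a product $O_1^{(1)}\cdots O_n^{(n)}$ of monomials, the replica labels never decrease from left to right. Wick's theorem therefore gives
$$\tau\big(O_1^{(1)}\cdots O_n^{(n)}\big)=2^{-v}\,\mathrm{Tr}(O_1\cdots O_n).$$
By linearity,
$$
\mathrm{Tr}\,\rho_V^n=\mathrm{Tr}\big[\mathcal U\,\rho_V^{(1)}\cdots\rho_V^{(n)}\big].
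$$
Since $\rho$ commutes with fermion parity, $\rho_V^{(1)}\cdots\rho_V^{(n)}$ is the restriction of $\rho^{\otimes n}$ to $V$. This is the identity used in (3.2).
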